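\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmZeta}{Theorem~\ref{T:Zeta}}
\newtheorem*{thmLog}{Theorem~\ref{T:LogAlg}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\oF}{\overline{\mathbb F}_q}
\newcommand{\TT}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
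\newcommand{\bO}{\mathbf O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The best constant for zeta values]{The best constant in the Anderson--Thakur formula for tensor powers of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a rank 1 sign-normalized Drinfeld module on any curve over a finite field, and let $n\geq1$. We study the lattice of those $b$ for which the zeta value $\zeta_\rho(b;n)$ is the last coordinate of a logarithm of a point of $\rho^{\otimes n}$ over the Hilbert class field. It contains an explicit ideal, read off from the digits of $n$, and the index is the order of a finite class module. We also find the other coordinates of the logarithm and show that the point is integral. The proof passes through a log-algebraicity theorem for $\rho^{\otimes n}$ whose hypothesis is necessary as well as sufficient.
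\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Carlitz zeta values $\zeta(n)=\sum a^{-n}$, summed over monic $a\in\F_q[\theta]$, are tied to the tensor powers of the Carlitz module by a theorem of Anderson and Thakur \cite[Thm.~3.8.3]{AT90}. For each $n\geq1$ there is a vector with
\[
\Exp_C^{\otimes n}\bigl((*,\dots,*,\Gamma_n\zeta(n))^\top\bigr)\in\F_q[\theta]^n,
\]
where $\Gamma_n$ is the Carlitz gamma value. For $n=1$, Anderson \cite{And94,And96} refined this to a power series identity on a general curve (see also \cite{ANT17}). Power series identities for $n>1$ over $\F_q[\theta]$ appear in \cite{Pap,APT18,ANT20}.

Green \cite[Thm.~6.2]{Green} carried the formula over to elliptic curves for $n\leq q-1$. Green and Ngo Dac \cite{GND} found all algebraic relations among the zeta values of an elliptic curve. They used an extension of Green's formula to all $n$, with a suitable constant in place of $\Gamma_n$, due to Angl\`es, Ngo Dac and Tavares Ribeiro, and they report that it holds on every curve. These theorems supply a constant that works. Here we ask which constants work, on every curve and for every $n$.

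To state the answer, let $A$ be the ring of functions on a curve over $\F_q$ that are regular away from a closed point $\infty$, and let $K$ be its fraction field. Let $\rho:A\to B[\tau]$ be a rank 1 sign-normalized Drinfeld module, where $B$ is the integral closure of $A$ in the narrow Hilbert class field $H$. Put $H_\infty=H\otimes_KK_\infty$ and, with the notation of \S\ref{S:Background},
\[
\zeta_\rho(b;n)=\sum_{\fa\subseteq A}\frac{b^{\phi_\fa}}{\partial(\rho_\fa)^n}\in H_\infty,\qquad b\in H.
\]
Let $E=\rho^{\otimes n}$, with exponential $\Exp$ and logarithm $\Log$. A nonzero differential $\lambda$ of $K$ determines a last coordinate $\ell$ on $\Lie E$. Let $\fd$ be the divisor of $\lambda$, viewed as a fractional ideal of $A$. For a power $Q$ of the characteristic $p$, set
\begin{equation}\label{edef}
e_Q(n)=\max\,(k_1+2k_2+3k_3+\cdots).
\end{equation}
The maximum is over $k_j\geq0$ such that $\sum k_j(Q^j-1)<n$ and the sum $(n-1)+k_1+k_2+\cdots$ has no carries in base $p$. Our gamma factor is
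\[
\fg_n=\prod_\fp\fp^{\,e_{\#(A/\fp)}(n)},\qquad\text{and we put}\qquad\fc_n=\fg_n\fd^{n-1}.
\]

In \S\ref{S:Tensor} we construct a section $\bs$ of $\ell$, given by a differential operator, and we call the vectors $\bs(c)$ \emph{horizontal}. Let $E^\flat$ be the group of points $x$ for which all but finitely many partial sums of the series $\Log(x)$ are horizontal. The series need not converge. Define
\[
\cH_n=\frac{E^\flat(H_\infty)}{E^\flat(B)+\Exp(\bs(H_\infty))}.
\]
For $n=1$ this is Taelman's class module \cite{Tae12}. We write $|\cdot|$ for the Fitting ideal of a finite $A$-module. Our main result is the following.

\begin{thmZeta}
Let $\cC_n$ be the set of $b\in H$ for which there is $u\in\Lie E(H_\infty)$ with $\ell(u)=\zeta_\rho(b;n)$ and $\Exp(u)\in E(H)$.
\begin{enumerate}
\item[(a)] Any such $u$ equals $\bs(\zeta_\rho(b;n))$, and $\Exp(u)\in E(B)$.
\item[(b)] We have $\fc_nB\subseteq\cC_n$. The modules $\cC_n/\fc_nB$ and $\cH_n$ are finite, and
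\[
|\cC_n/\fc_nB|=|\cH_n|.
\]
\end{enumerate}
\end{thmZeta}

Green's theorem follows from the inclusion in (b) (Example~\ref{E:Green}). For $A=\F_q[\theta]$, the constants in $K$ that can replace $\Gamma_n$ form exactly the ideal $\fg_n|\cH_n|^{-1}$. Part (b) can also be written as a class number formula in the style of Lichtenbaum's conjecture (Corollary~\ref{C:Class}). Its regulator has size $[H:K]$, whereas the general class formulas of \cite{Fang,ANT22,CGL} use all of $\Lie E(H_\infty)$, of dimension $n[H:K]$. See \cite{GM} for the motivic cohomology of Carlitz twists.

The inclusion in (b) comes from a power series identity, in which $\fc_n$ cannot be improved at all. Let $\kappa$ be the least power of $p$ with $\kappa\geq n$.

\begin{thmLog}
Let $b\in H[X]$. There is a point $x\in E(H[X,Z])$, $\F_q$-linear in $Z$, with
\[
\ell(\Log x)=\cZ(b):=\sum_{\fa\subseteq A}\frac{b^{\phi_\fa}(\rho_\fa(X))}{\partial(\rho_\fa)^n}Z^{q^{\deg\fa}}
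\]
if and only if $b\in\fc_nB[X^\kappa]$. In that case $x=\Exp(\bs(\cZ(b)))$ and $x\in E(B[X,Z])$.
\end{thmLog}

Several ideas are borrowed. As in \cite{And96}, we prove integrality one prime at a time and then make an estimate at $\infty$. The horizontal line is close to the subspace used in \cite{ANT20} and to the hyperderivative formulas of \cite{Pap}, and $E^\flat$ imitates the Manin kernel of an abelian variety. The local calculation uses an equal characteristic form of Fontaine's period $\log[\varepsilon]$ \cite{Fon} and Ax's method of descent \cite{Ax}. The passage to $Z=1$ follows the theory of Stark units \cite{ATR17,ANT17}.

We fix notation in \S\ref{S:Background} and treat $\Exp$ and $\Log$ in \S\ref{S:Tensor}. The exponent $e_Q(n)$ is analyzed in \S\ref{S:Goss} and gives a local integrality criterion in \S\ref{S:Local}. Log-algebraicity is proved in \S\ref{S:LogAlg}. In \S\ref{S:Lifting} we show that every point of $E^\flat(B)$ lies on an integral horizontal curve, which is what makes the index formula of \S\ref{S:Zeta} exact. Examples are given in \S\ref{S:Examples}.

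\section{Background and notation}\label{S:Background}

We use the following symbols.
\begin{center}
\begin{tabular}{ll}
$\mathcal X$ & a smooth, projective, geometrically connected curve over $\F_q$\\
$A$, $K$ & $\Gamma(\mathcal X\setminus\{\infty\},\mathcal O)$ and its fraction field, with $\deg\infty$ arbitrary\\
$H$, $B$ & the normalizing field for a fixed sign function, and its integers\\
$\phi_\fa$ & the Artin automorphism of a nonzero ideal $\fa\subseteq A$\\
$\rho_\fa$ & the monic generator of $\sum_{a\in\fa}H[\tau]\rho_a$\\
$\partial(\rho_\fa)$ & the constant term of $\rho_\fa$\\
$z$ & the substitution $Z\mapsto Z^q$
\end{tabular}
\end{center}
A series $\sum c_jZ^{q^j}$ is called \emph{linear}.

We recall Hayes's theory (\cite{Hayes}, \cite[Ch.~7]{Goss}). The extension $H/K$ is abelian and unramified at the primes of $A$. Each $\rho_a$ with $a\neq0$ has unit leading coefficient, and $\rho_{aA}=\rho_a$ if $a$ has sign 1. Moreover $\rho_\fa\in B[\tau]$ and
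\begin{equation}\label{hayes}
\begin{gathered}
\rho_\fa\rho_a=\rho_a^{\phi_\fa}\rho_\fa,\qquad\rho_{\fa\mathfrak b}=\rho_{\mathfrak b}^{\phi_\fa}\rho_\fa,\qquad\partial(\rho_\fa)B=\fa B,\\
\rho_\fp\equiv\tau^{\deg\fp}\pmod{\fp B}\quad\text{for $\fp$ prime.}
\end{gathered}
\end{equation}
So the operators $T_\fa b=\partial(\rho_\fa)^{-n}b^{\phi_\fa}(\rho_\fa(X))$ on $H[X]$ are multiplicative in $\fa$. Since the narrow class group is finite, $\partial(\rho_\fa)^{-1}\to0$ in $H_\infty$ as $\deg\fa\to\infty$. Hence $\zeta_\rho(\,\cdot\,;n)=\sum T_\fa$ is a $K_\infty$-linear map on $H_\infty$, and it is bijective by M\"obius inversion.

\section{Tensor powers and their exponential and logarithm functions}\label{S:Tensor}

Twisting on $A\otimes B$ is given by $(a\otimes b)^{(i)}=a\otimes b^{q^i}$. Let $J^{(i)}$ be the kernel of $a\otimes b\mapsto a^{q^i}b$, and let $\Xi^{(i)}$ be the corresponding point of $\mathcal X_H$. We omit the index when $i=0$. The motive $M_1=B[\tau]$, with $(a\otimes b)m=bm\rho_a$, is an invertible $A\otimes B$-module, and $B\tau M_1=JM_1$. Put $M=M_1^{\otimes n}$, so that $B\tau^iM=(J\cdots J^{(i-1)})^nM$. For a $B$-algebra $R$ set
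\[
E(R)=\Hom_{B[\tau]}(M,R),\qquad\Lie E(R)=\Hom_B(M/J^nM,R).
\]
We write $ax$ and $d[a]u$ for the actions of $a\in A$. Identifying $J/J^2$ with $\Omega_B$ by $a\otimes1-1\otimes a\mapsto da$, and $M/JM$ with $B$, we get $J^{n-1}M/J^nM=\Omega_B^{\otimes(n-1)}$. For an $H$-algebra $R$ the last coordinate is $\ell(u)=u(\lambda^{n-1})$. It satisfies $\ell(d[a]u)=a\ell(u)$.

\begin{lemma}\label{L:Basic}
\textup{(a)} $M_H$ has an $H[\tau]$-basis of $n$ elements of $M$. In these coordinates there is $a_0\in A\setminus\{0\}$ with $a_0R^n\subseteq E(R)\subseteq R^n$ for every domain $R\supseteq B$.

\textup{(b)} Let $R\supseteq B$ be a normal domain and $x\in E(\operatorname{Frac}R)$. If $ax\in E(R)$ for some $a\neq0$, then $x\in E(R)$.

\textup{(c)} Let $F\supseteq H$ be a field. If $x\in E(F[Z])$ is linear and $\ell(\Log x)=0$, then $x=0$.
\end{lemma}

\begin{proof}
(a) By Drinfeld's dictionary \cite[Ch.~6]{Goss}, $M_{1,H}$ extends to a chain of line bundles $\mathcal F_i\subset\mathcal F_{i+1}$ on $\mathcal X_H$. The quotients have length one and lie over $\infty$, and $\tau\mathcal F_i$ generates $\mathcal F_{i+1}$ there. Give $\mathcal F_i^{n-j}\otimes\mathcal F_{i+1}^j$ the index $ni+j$, for $0\leq j<n$. Let $\deg m$ be the least index of a bundle of which $m\in M_H$ is a global section. This degree is bounded below and takes all large values, its graded pieces have dimension at most one, and $\deg\tau m=\deg m+n$. Elements of least degree in each class modulo $n$ therefore form a basis, which we scale into $M$.

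For $a_0$ it suffices that $M$ be finitely generated over $B[\tau]$. If $\deg a=r>0$, the relation $\tau^i\rho_a\otimes\tau^j=\tau^i\otimes\tau^j\rho_a$ replaces $\tau^{i+r}\otimes\tau^j$ by a unit times $\tau^i\otimes\tau^{j+r}$, up to terms of lower total degree. So $M$ is spanned by the monomials whose exponents differ by at most $r$. These are translates under $\tau$ of finitely many.

(b) As $M/aM$ is finite over $B$, each $m\in M$ has $gm\in aM$ for some monic $g\in B[\tau]$. Then $g(x(m))\in R$, so $x(m)\in R$.

(c) Suppose $x\neq0$. The $m\in M_F$ killed by every $ax$ form an $A\otimes F$-submodule. The quotient is nonzero and torsion-free over $F[\tau]$, hence of infinite dimension. Since $M_F$ is invertible, the submodule is zero. So the columns $ax\in F[\tau]^n$ have rank $n$ over the skew field $F(\tau)$, and hence over $F((\tau))$. But the nonzero row $\ell\circ\Log\in F[[\tau]]^n$ kills them all.
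\end{proof}

Thus $E$ is an abelian Anderson module over $H$, and $\Exp$ is entire \cite{And86}. Let $R$ be an $H$-algebra and $u\in\Lie E(R)$. The linearization of $\tau^i$ is an isomorphism at $\Xi^{(i)}$. So there is a unique $H$-linear form $u^{[i]}$ on $M_H/(J^{(i)})^nM_H$ with $u^{[i]}(\tau^im)=u(m)^{q^i}$. We have
\begin{equation}\label{exp}
\Exp(uZ)(m)=\sum_{i\geq0}u^{[i]}(m)Z^{q^i},
\end{equation}
because the right side commutes with $\tau$, is $A$-linear in $u$, and has linear term $u$.

Let $F$ be $H$, $H_\infty$, or one of the fields $\oF((\vt))$ of \S\ref{S:Local}. Then $F=K\otimes_{K^\kappa}F^\kappa$, and $d[a^\kappa]=a^\kappa$ because $(d[a]-a)^n=0$. So $d[\,\cdot\,]$ extends uniquely to an action of the ring $F$ on $\Lie E(F)$ in which $F^\kappa$ acts by scalars. This action is continuous when $F$ is complete, and $\ell(d[c]u)=c\,\ell(u)$.

Take $k\geq1$ with $q^k\geq n$, and $m_0\in M_H$ with $\tau^km_0\notin J^{n+1}M_H$. The vector
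\begin{equation}\label{horizontal}
u_0:m\longmapsto\Res_\Xi\Bigl(\frac{m}{\tau^km_0}\lambda\Bigr)
\end{equation}
has $\ell(u_0)\neq0$, and we define $\bs(c)=d[c/\ell(u_0)]u_0$. A twist $g^{(k)}$ which is regular at $\Xi$ acts on $\Lie E$ as $d[g^{(k)}(\Xi)]$, as one checks on $g=a\otimes b$. So $\bs$ does not depend on $m_0$. Taking $m_0\in\tau M_H$ shows that it does not depend on $k$. We extend $\bs$ coefficientwise to $F[X^\kappa][[Z]]$. A linear point $x$ is called \emph{horizontal} if all coefficients of $\Log x$ are horizontal.

We next give an integral form of Anderson's description of points by dual motives (compare \cite[\S5]{Green}). For a domain $R\supseteq B$ put $N(R)=\Hom_{A\otimes B}(J^nM,\Omega_A\otimes R)$. For $h\in N(R)$ define $\tau^kh$ by $(\tau^kh)(\tau^km)=h(m)^{(k)}$. It maps $M$ to rational differentials whose affine poles lie among $\Xi,\dots,\Xi^{(k)}$ and have order at most $n$. Set
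\[
x_h=\Exp\Bigl(\sum_{k\geq0}\Res_\Xi(\tau^kh)\,Z^{q^k}\Bigr).
\]

\begin{lemma}\label{L:Dual}
We have $x_h\in E(R[Z])$. Every linear point of $E(R[Z])$ is a finite sum $\sum z^jx_{h_j}$, and every point of $E(R)$ is the value of some $x_h$ at $Z=1$.
\end{lemma}

\begin{proof}
Let $\Omega_\infty=\Omega_{K_\infty}\widehat\otimes R$. The residue at $\infty$ identifies $\Omega_\infty/(\Omega_A\otimes R)$ with $\Hom_{\F_q}(A,R)$. So each $B$-linear map from an invertible $A\otimes B$-module $M'$ to $R$ has the form $-\Res_\infty\circ\,\nu$, with $\nu\in\Hom_{A\otimes B}(M',\Omega_\infty)$. It vanishes exactly when $\nu$ takes values in $\Omega_A\otimes R$.

Since $J$ is the unit ideal at $\infty$, $\tau$ acts on $\Hom(M,\Omega_\infty)$. Since $\tau$ raises degrees on $M$, we have $\tau^k\nu\to0$. By \eqref{exp} and the residue theorem, $x_h=-\sum\Res_\infty(\tau^kh)Z^{q^k}$, which proves the first claim.

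View a linear point as a map $x:M\to R[z]$ with $x(\tau m)=z\,x(m)^{(1)}$, and represent it by $\nu$ over $R[z]$. Then $h=\nu-z\tau\nu$ has zero residue on $B\tau M=J^nM$. So $h\in N(R)[z]$ and $\nu=\sum z^k\tau^kh$. This proves the second claim, and the same argument with $z=1$ proves the third.
\end{proof}

Write $\Log=\sum P_i\tau^i$ and $\nabla_i(v)=(1-\bs\ell)(P_iv^{(i)})$. For a linear point $x=\sum x_jZ^{q^j}$ put
\[
\nabla x=(1-\bs\ell)\Log x=\sum_{i,j}\nabla_i(x_j)Z^{q^{i+j}}.
\]
So $x$ is horizontal exactly when $\nabla x=0$, and $\nabla(ax)=d[a]\nabla x$.

\begin{lemma}\label{L:Nabla}
There is $i_0$ with $\nabla_i=0$ for $i>i_0$, and there is $\iota\in\operatorname{Mat}_n(H)[\tau]$ with $\nabla\iota\nabla=\nabla$. The operator $\iota\nabla$ preserves integrality at almost all primes. For some $a_1\in A\setminus\{0\}$ it maps the linear points of $a_1B[Z]^n$ into $E(B[Z])$.
\end{lemma}

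\begin{proof}
Let $h\in N(H)$, and let $k$ and $m_0$ be as in \eqref{horizontal}. Then $(\tau^kh)(m)=(m/\tau^km_0)\,h(m_0)^{(k)}$, so $\Res_\Xi(\tau^kh)$ is horizontal. Lemma~\ref{L:Dual}, applied to the point $vZ$ with $v\in H^n$, now gives $\nabla_i(v)=0$ for large $i$. We have $\nabla_i(cv)=c^{q^i}\nabla_i(v)$ for $c\in F^\kappa$, and finitely many $v\in H^n$ span $F^n$ over $F^\kappa$. This gives $i_0$.

Take a nonconstant $c\in A^\kappa$ and put $\Delta=\prod_{i=1}^{i_0}(c^{q^i}-c)$. Define $\iota_0=\Delta^{-1}$, $\iota_i=\rho^{\otimes n}_{c^{q^i}}\iota_{i-1}-\iota_{i-1}c$, and $\iota=\iota_{i_0}$. Then
\[
\Log\circ\,\iota=\sum_j\Delta^{-q^j}\prod_{i=1}^{i_0}(c^{q^i}-c^{q^j})\,P_j\tau^j .
\]
The term $j=0$ is the identity, the terms $1\leq j\leq i_0$ vanish, and the others take horizontal values. So $\nabla\iota\nabla=\nabla$. Finally $B$ is finite over $B^\kappa$, so $\nabla_i(B^n)$ has bounded denominators. The last two claims follow, with $a_1\in A^\kappa$ sufficiently divisible.
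\end{proof}

In particular $E^\flat$ is the kernel of $\sum_{i\leq i_0}\nabla_i$.

\section{Denominators of Goss polynomials}\label{S:Goss}

Fix $Q$ and put $e=e_Q(n)$. The Carlitz module $[t](x)=tx+x^Q$ has logarithm $\log x=\sum x^{Q^j}/l_j$, where $l_j=\prod_{i=1}^j(t-t^{Q^i})$ has order $j$ at $t=0$. Write
\begin{equation}\label{Gdef}
t^e(\log x)^{-n}=G(x)+\beta_*+O(x),
\end{equation}
where $G$ is the polar part and $\beta_*$ is the constant term. Then $t^{-e}G(x)$ is the $n$th Goss polynomial evaluated at $1/x$. The next lemma is a uniqueness statement of the kind proved by Sheats \cite{Sheats} for power sums.

\begin{lemma}\label{L:Greedy}
We have $G\in\F_Q[[t]][1/x]$, and $G\equiv cx^{-m}\pmod t$ with $c\neq0$ and $m\geq1$. If $Q-1$ divides $n$, then $\ord_t\beta_*=-w$, where $w$ is the largest power of $p$ dividing $n$.
\end{lemma}

\begin{proof}
By the multinomial theorem and Lucas's theorem, $(\log x)^{-n}$ is a sum over the carry-free tuples $(k_j)$ of terms
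\[
(\text{unit})\cdot t^{-\sum jk_j}\,x^{-n+\sum k_j(Q^j-1)}.
\]
For the first assertion it suffices to show that the maximum \eqref{edef} is attained only once.

Choose $p^N>n$ and write $p^N-n=\sum y_ap^a$ in base $p$. Take $y_a$ identical tokens of weight $p^a$. A token placed at level $j$ has \emph{size} $p^aQ^j$ and \emph{value} $p^aj$. Carry-free tuples with entries below $p^N$ correspond to placements at levels $j\geq0$, with $k_j$ the total weight at level $j$. The constraint in \eqref{edef} says that the total size is less than $p^N$. We also allow negative levels, and we prove the following by induction on $a$.

\emph{Let $R$ be a positive multiple of $p^{a+1}$ that is at most $Q$ times the largest power of $p$ dividing it. Among placements of the tokens of weight $\leq p^a$ with total size less than $R$, exactly one has greatest value, and its levels are nonnegative.}

Let $s$ be the largest element of $p^aQ^{\mathbb Z}$ below $R$, so that $s\geq p^a$ and $s\geq R/Q$. Let $g=\gcd(R,s)$, so that $g\geq R/Q$. Give $b=\min(y_a,\lceil R/s\rceil-1)$ tokens of weight $p^a$ the size $s$, and give the other $y_a-b$ the size $s/Q$. Let $R'$ be what remains of $R$.

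If $b=y_a$, then $R'$ is a positive multiple of $g$, and $R'\leq Qg$. If $b<y_a$, then $R\leq(b+1)s<ps$, so $s/Q\geq p^a$. In this case $R-bs$ is at most $s$, and it is a positive multiple of the $p$-power $g>s/Q$. Hence
\[
s>R'\geq(p-y_a+b)s/Q\geq(b+1)s/Q\geq R/Q,
\]
and $s/Q$ divides $R'$. In both cases $R'\geq R/Q$, and $R'$ satisfies the hypothesis for $a-1$.

In any admissible placement, at most $b$ tokens of weight $p^a$ have size $s$ and none is larger. If the placement differs from ours on these tokens, changing to ours gains at least $p^a$. Lowering every lighter token by one level then makes their total size less than $R/Q\leq R'$, and loses less than $p^a$. So our choice is forced, and the induction is complete. Taking $R=p^N$ proves the first assertion, with $m$ the final remainder.

Suppose that $Q-1$ divides $n$. Then it divides $m$. The lightest tokens have weight $w$. At their step, the bounds above force $m=(Q-1)s$ in the first case and $m=(Q-1)s/Q$ in the second. So raising one lightest token gives a placement of total size exactly $p^N$ and value $e+w$. Conversely, lowering a lightest token in any placement of total size $p^N$ gives an admissible one. So every other placement of total size $p^N$ has smaller value, and $\ord_t\beta_*=-w$.
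\end{proof}

\section{Integrality at a finite prime}\label{S:Local}

Fix a prime $\fp$ of degree $\delta$ and a uniformizer $\vt\in A$. Put $Q=q^\delta$ and keep the notation of \S\ref{S:Goss}. Choose a prime of $B$ over $\fp$, and embed $B$ accordingly in $O=\oF[[\vt]]\subset F=\oF((\vt))$. Let $\sigma$ be the automorphism of $F$ that raises coefficients to the power $Q$. It extends $\phi_\fp$, so $T_\fp$ extends to $F[X]$.

The ideals $\fm_r=(J^{(r)},1\otimes\vt)$ of $A\otimes O$ depend on $r$ modulo $\delta$, and give $\delta$ distinct maximal ideals. The completion at $\fm_0$ is $O[[t]]$, where $t=\vt\otimes1$. \emph{In this section and in \S\ref{S:Lifting}, $g^{(i)}$ means that the coefficients of the powers of $t$ are raised to the power $Q^i$.} For $\beta\in F$ we write $\beta(t)$ for the same Laurent series in $t$. Put
\[
f_i=t-\vt^{Q^i},\qquad D_k=f_0\cdots f_k,\qquad\omega=\prod_{i\geq0}\frac t{f_i}.
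\]

\begin{lemma}\label{L:Model}
The completion of $M_O$ at $\fm_0$ has a basis $\be$ with $\tau^\delta\be=f_0^n\be$. The horizontal vectors over $F$ are
\[
u_\beta:h\be\longmapsto\Res_{t=\vt}\bigl(h\,\beta(t)\,t^{-n}\omega^n\,dt\bigr),\qquad\beta\in F.
\]
We have $\ell(u_\beta)=\varepsilon\beta$, where $\varepsilon O=\fd^{n-1}O$ and $T_\fp\varepsilon=\vt^{-n}\varepsilon$.
\end{lemma}

\begin{proof}
Any basis satisfies $\tau^\delta\be=\eta f_0^n\be$ with $\eta$ a unit, so we need a unit $g$ with $g=\eta g^{(1)}$. Modulo $\vt$ we solve this one coefficient at a time. If $\eta\equiv1\pmod\vt$, we take $g=\prod_{i\geq0}\eta^{(i)}$.

The operator $d[\beta]$ is multiplication by $\beta(t)$, since this holds for $\beta=\vt$ and for $\beta\in F^\kappa$. If $m_0=g\be$, then $\tau^{\delta k}m_0=g^{(k)}D_{k-1}^n\be$. Also $\omega=t^k\omega^{(k)}/D_{k-1}$. For large $k$, both $g^{(k)}$ and $\omega^{(k)}$ act through $d[F]$. So \eqref{horizontal} gives the vectors $u_\beta$.

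By \eqref{hayes}, the map $m\mapsto m^{\phi_\fp}\rho_\fp$ on $M_1$ is $A$-linear and $\sigma$-semilinear. It commutes with $\tau$ and is congruent to $\tau^\delta$ modulo $\fp B$. Let $\varphi$ be its $n$th tensor power, and write $\varphi\be=g'\be$. Commutation with $\tau^\delta$ gives $g'\in\F_Q[[t]]$, and the congruence then gives $g'=t^n$. Write $1^{\otimes n}\equiv\varepsilon_0\be\pmod J$ with $\varepsilon_0\in O^\times$. Applying $\varphi$ gives $\partial(\rho_\fp)^n\varepsilon_0=\vt^n\varepsilon_0^\sigma$. Finally
\[
\varepsilon=\varepsilon_0\,(\lambda/d\vt)^{n-1}\,\omega^{(1)}(\vt)^n .
\]
The last two factors are fixed by $\sigma$, and the last is a unit.
\end{proof}

A linear series in $\Lie E(F[[Z]])$ is the sum of $\delta$ \emph{parts}, obtained by sorting the terms $Z^{q^j}$ by $j$ modulo $\delta$. We use the same word for their exponentials. Up to a power of $z$, a part has the form $\bu=\sum u_jZ^{Q^j}$. Write $u_j(h\be)=\Res_{t=\vt}(hU_j\,dt)$. Define $g_k\in F[t]/(D_k^n)$ by requiring that $g_k/D_k^n$ and $U_{k-i}^{(i)}/D_{i-1}^n$ have the same polar part at $\vt^{Q^i}$, for $0\leq i\leq k$. Here $D_{-1}=1$.

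\begin{lemma}\label{L:Criterion}
A linear point lies in $E(O[[Z]])$ if and only if each of its parts does. The point $\Exp\bu$ does if and only if $g_k\in O[t]/(D_k^n)$ for all $k$.
\end{lemma}

\begin{proof}
By \eqref{exp}, the coefficient $x_k$ of $Z^{q^k}$ in a linear point is a linear form on $M_O/(J\cdots J^{(k)})^nM_O$. This module is the direct sum of its localizations at $\fm_0,\dots,\fm_{\delta-1}$. For $r<\delta$, the $O$-span of the image under $\tau^r$ of the summand at $\fm_0$ is the summand at $\fm_r$, and $x_k(\tau^rm)=x_{k-r}(m)^{q^r}$. So integrality may be tested at $\fm_0$. There only the terms of \eqref{exp} with $\delta\mid i$ survive, so each $x_k$ involves a single part. For $\Exp\bu$, the value $x_{\delta k}(h\be)$ is the sum of the residues of $hg_k\,dt/D_k^n$. This pairing on $O[t]/(D_k^n)$ is perfect.
\end{proof}

Suppose $\Exp\bu$ is integral, and lift each $g_k$ to $O[[t]]$. Comparing polar parts gives $g_k-g_{k-1}^{(1)}=h_k(f_1\cdots f_k)^n$ with $h_k\in O[[t]]$, where $g_{-1}=0$. Hence
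\begin{equation}\label{hk}
\frac{g_k}{D_k^n}=\sum_{i=0}^k\frac{h_{k-i}^{(i)}}{D_i^n},\qquad\Exp\bu=\sum_kz^{\delta k}x_{h_k}.
\end{equation}
Here $x_h$, for $h\in O[[t]]$, is the point with $U_i=h^{(i)}/D_i^n$. This extends the notation of Lemma~\ref{L:Dual}. Indeed, $h\mapsto x_h$ extends by continuity to the $(\fp\otimes1)$-adic completion of $N(O)$, whose summand at $\fm_0$ consists of the maps $\be\mapsto h\,dt/f_0^n$.

Let $\bC$ be the completed algebraic closure of $F$, with valuation ring $\bO$ and maximal ideal $\fm$. For $a\in\F_Q[[t]]$ let $[a](x)\in\F_Q[[t,x]]$ be the Carlitz action. Put
\[
L(x)=\frac{\log x}x=\prod_{i\geq0}\Bigl(1+\frac{[t^i](x)^{Q-1}}t\Bigr)\in\F_Q((t))[[x]].
\]

\begin{lemma}\label{L:Period}
There are $\mu,W\in\fm[[t]]$ with $W(0)\neq0$ and $W/\mu\in\bO[[t]]^\times$ such that
\[
\mu^{(1)}=[t](\mu),\qquad W^{(1)}=f_0W,
\]
\[
\omega^{(k+1)}=(W/\mu)^{(k+1)}L(\mu^{(k+1)})^{-1}\quad\text{in }\bC[t]/(D_k^n).
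\]
There is a surjection $\chi:\operatorname{Gal}(F^{\mathrm{sep}}/F)\to\F_Q[[t]]^\times$ with $\vs\mu=[\chi(\vs)](\mu)$ and $\vs W=\chi(\vs)W$.
\end{lemma}

\begin{proof}
Choose $\xi_j\in\fm$ with $\xi_0^{Q-1}=-\vt$ and $\vt\xi_{j+1}+\xi_{j+1}^Q=\xi_j$. Let $\chi$ be the Lubin--Tate character of this tower, and let $I=(t,\vt)\subset\bO[[t]]$. The additive map $[t]$ sends $I^j$ into $I^{j+1}$ for $j\geq1$, and $[t](\xi_{j+1})\equiv\xi_j\pmod I$. So $\mu=\lim[t^j](\xi_j)$ exists, and $\mu(\vt)=\xi_0$. Modulo $I$ we have $\xi_j^Q\equiv[t](\xi_j)$ and $\vs\xi_j\equiv[\chi(\vs)](\xi_j)$. This gives both formulas for $\mu$.

The series $t+\mu^{Q-1}$ vanishes at $\vt$, so it equals $f_0\eta$ with $\eta\in1+\fm[[t]]$. Put $W=\mu\prod_{i\geq0}\eta^{(i)}$. Then $W(0)\neq0$ and $W^{(1)}=f_0W$, so $D_k$ divides $\mu^{(k+1)}$. Multiplying the identities
\[
t/f_i=\eta^{(i)}\bigl(1+(\mu^{(i)})^{Q-1}/t\bigr)^{-1}
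\]
over $i>k$ gives the formula for $\omega^{(k+1)}$. Lastly, $\vs W/W$ is fixed by twisting, so it equals $\lim_k\vs\mu^{(k)}/\mu^{(k)}=\chi(\vs)$.
\end{proof}

The local factor of our zeta series is
\[
\cU(\beta)=\sum_{j\geq0}\bs\bigl(T_\fp^j(\varepsilon\beta)\bigr)Z^{Q^j}=\sum_{j\geq0}u_{\beta^{\sigma^j}\vt^{-nj}}Z^{Q^j}.
\]
Any series $\sum u_{\beta_j}Z^{Q^j}$ equals $\sum z^{\delta j}\cU(\gamma_j)$, where $\gamma_j=\beta_j-\vt^{-n}\beta_{j-1}^\sigma$ and $\beta_{-1}=0$.

\begin{proposition}\label{P:Local}
The point $\Exp\sum z^{\delta j}\cU(\gamma_j)$ is integral if and only if $\gamma_j\in\vt^eO$ for all $j$.
\end{proposition}

\begin{proof}
For $\cU(\beta)$ we have $U_{k-i}^{(i)}/D_{i-1}^n=\beta^{\sigma^k}(t)\,t^{-n(k+1)}\omega^n$, independently of $i$. So $g_k=\beta^{\sigma^k}(t)(\omega^{(k+1)})^n$. By Lemma~\ref{L:Period} and \eqref{Gdef}, the series $\cU(\vt^e\gamma)$ has
\begin{equation}\label{gk}
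g_k\equiv\gamma^{\sigma^k}(t)\,\bigl(W^nG(\mu)\bigr)^{(k+1)}\pmod{D_k^n}.
\end{equation}
Lemma~\ref{L:Greedy} gives $W^nG(\mu)\in\bO[[t]]$, which proves sufficiency.

Next, $\Exp\cU(\vt^{e-1})$ is not integral. Otherwise $(W^nG(\mu))^{(k+1)}$ would lie in $(t,D_k^n)$. Its constant term has valuation $(n-m)Q^{k+1}/(Q-1)$. For large $k$ this is less than the valuation $n(Q^{k+1}-1)/(Q-1)$ of $D_k(0)^n$.

Now suppose the point in the statement is integral. We claim that the $\gamma_k$ are bounded. The leading polar coefficients at $\vt$ in \eqref{hk} give
\[
\beta_k\,\omega^{(1)}(\vt)^n=\sum_{i=0}^kh_{k-i}^{(i)}(\vt)\,l_i(\vt)^{-n}.
\]
For $i\geq1$ and $h\in O[[t]]$, we have $h^{(i)}(\vt)\equiv h^{(i-1)}(\vt)^\sigma$ and $l_i(\vt)/\vt l_{i-1}(\vt)\equiv1$ modulo $\vt^{Q^{i-1}}$. So $\ord\gamma_k\geq\min_{i\geq1}(Q^{i-1}-ni)$, which proves the claim.

If $\min\ord\gamma_j<e$, we apply a power of $\vt\in A$ to make this minimum $e-1$. After subtracting an integral point we may assume $\gamma_j=c_j\vt^{e-1}$, with $c_j\in\oF$ not all zero. Our point is then $\Exp\cU(\vt^{e-1})$ evaluated at $\sum c_jZ^{Q^j}$. That series is $g(Z^{Q^r})$ for some $g\in\oF[[Z]]$ invertible under composition. So $\Exp\cU(\vt^{e-1})$ is integral, a contradiction.
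\end{proof}

\begin{theorem}\label{T:Local}
Let $c_j\in F[X^\kappa]$, with $c_j=0$ for $j<0$. Then $\Exp\sum\bs(c_j)Z^{q^j}$ lies in $E(O[X][[Z]])$ if and only if $c_j-T_\fp c_{j-\delta}\in\fc_nO[X^\kappa]$ for all $j$.
\end{theorem}

\begin{proof}
For sufficiency it is enough to treat $\sum\bs(T_\fp^jb)Z^{Q^j}$ with $b=\varepsilon\beta y^\kappa$, where $\beta\in\vt^eO$ and $y$ is a power of $X$. The endomorphism $\Phi(g)=g^\sigma(\rho_\fp(X))$ of $O[X]$ satisfies $\Phi(g)\equiv g^Q\pmod\vt$. As in Dwork's lemma, there are $y_i\in O[X]$ with
\[
\Phi^j(y)=\sum_{i\leq j}\vt^iy_i^{Q^{j-i}}\qquad(j\geq0).
\]
Indeed, applying $\Phi$ to this identity gives the next one modulo $\vt^{j+1}$, because $i+Q^{j-i}>j$. Since $\bs$ is linear over $\kappa$th powers,
\[
\sum_j\bs(T_\fp^jb)Z^{Q^j}=\sum_i\cU\bigl(\vt^{(\kappa-n)i}\beta^{\sigma^i}\bigr)\Big|_{Z\mapsto y_i^\kappa Z^{Q^i}}.
\]
As $\kappa\geq n$, Proposition~\ref{P:Local} applies to each term.

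Conversely, suppose the point is integral. Specializing $X$ to each element of $\oF$ and using Lemma~\ref{L:Criterion} and Proposition~\ref{P:Local}, we get $c_0\in\fc_nO[X^\kappa]$. Subtract $\sum\bs(T_\fp^jc_0)Z^{Q^j}$, divide by $z$, and repeat.
\end{proof}

\section{Log-algebraicity}\label{S:LogAlg}

\begin{theorem}\label{T:LogAlg}
Let $b\in H[X]$. There is a linear point $x\in E(H[X,Z])$ with $\ell(\Log x)=\cZ(b)$ if and only if $b\in\fc_nB[X^\kappa]$. In that case $x=\Exp(\bs(\cZ(b)))$ and $x\in E(B[X,Z])$.
\end{theorem}

\begin{proof}
Write $\cZ(b)=\sum S_jZ^{q^j}$, where $S_j=\sum_{\deg\fa=j}T_\fa b$.

Suppose $b\in\fc_nB[X^\kappa]$, and put $x=\Exp\bs(\cZ(b))$. The difference $S_j-T_\fp S_{j-\deg\fp}$ is the sum of the terms with $\fp\nmid\fa$. So Theorem~\ref{T:Local} applies at every prime of $B$, and $x\in E(B[X][[Z]])$.

Let $x_k\in B[X]^n$ be the coefficient of $Z^{q^k}$ in $x$. Let $\xi$ run over the torsion points of $\rho$, and consider all $K$-embeddings of $H(\xi)$ in $\mathbb C_\infty$. The images of $\rho_\fa(\xi)$ are torsion points of finitely many Drinfeld modules, so they are bounded. Since $\bs$ is continuous and $\partial(\rho_\fa)^{-1}\to0$, we get $\bs(S_j)(\xi)\to0$ uniformly. Since $\Exp$ is entire, $x_k(\xi)\to0$ uniformly. An element integral over $A$ whose conjugates all have absolute value less than 1 is zero. So for large $k$ the polynomial $x_k$ vanishes at every $\xi$. Hence $x\in E(B[X,Z])$. Uniqueness is Lemma~\ref{L:Basic}(c).

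Conversely, suppose $x$ exists and has degree at most $q^r$ in $Z$. Then $S_j\in H[X^{q^{j-r}}]$ for $j\geq r$. Suppose $b\notin H[X^\kappa]$, and let $\kappa'<n$ be the largest power of $p$ with $b\in H[X^{\kappa'}]$. The derivative $b'$ of $b$ with respect to $X^{\kappa'}$ is nonzero. Differentiating $S_j$ gives
\[
\sum_{\deg\fa=j}\partial(\rho_\fa)^{\kappa'-n}\,(b')^{\phi_\fa}(\rho_\fa(X))=0
\]
for large $j$. At a prime $\fp$ of large degree $j$, exactly one term is not integral, which is absurd. So $b\in H[X^\kappa]$.

Choose $a\neq0$ with $ab\in\fc_nB[X^\kappa]$. By uniqueness $ax=\Exp\bs(\cZ(ab))$. So $x=\Exp\bs(\cZ(b))$, and $x$ is integral by Lemma~\ref{L:Basic}(b). Theorem~\ref{T:Local} with $j=0$ gives $b\in\fc_nB[X^\kappa]$.
\end{proof}

\begin{remark}
For $b\in\fc_nB$, Lemma~\ref{L:Dual} now gives finitely many $h_j\in N(B)$ with $S_k=\sum_{j\leq k}\ell(\Res_\Xi\tau^{k-j}h_j)$ for all $k$. They play the part of the Anderson--Thakur polynomials, whose extension beyond $\F_q[\theta]$ was left open in \cite[\S1]{Green}.
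\end{remark}

\section{Lifting points to horizontal curves}\label{S:Lifting}

\begin{theorem}\label{T:Lift}
Every point of $E^\flat(B)$ is the value at $Z=1$ of a horizontal linear point of $E(B[Z])$.
\end{theorem}

We first prove a local statement, in the notation of \S\ref{S:Local}.

\begin{proposition}\label{P:Lift}
Let $x\in E(O[[Z]])$ be linear, and suppose $\nabla x$ is a polynomial. Then $x=x'+x''+\vt x'''$ for linear points $x',x'',x'''\in E(O[[Z]])$, with $x'$ polynomial and $x''$ horizontal.
\end{proposition}

\begin{proof}
We may assume that $x=\Exp\sum u_jZ^{Q^j}$ is a single part, and we may subtract integral horizontal points from it. Each $x_h$ with $h\in O[[t]]$ is a polynomial point plus $\vt$ times an integral point, since $N(O)$ is dense in its completion. So it suffices to arrange that $t\mid h_k$ in \eqref{hk} for all large $k$.

Put $Y_k=g_k/(D_kW)^n\in\bC[[t]]$. Since $D_kW=W^{(k+1)}$,
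\begin{equation}\label{Yk}
Y_k-Y_{k-1}^{(1)}=h_k/(W^{(1)})^n.
\end{equation}
Write $Y_k\sim Y_k'$ if each coefficient of $Y_k-Y_k'$ is bounded in $k$. A change of the lifts $g_k$ alters $Y_k$ only by elements of $W^{-n}\bO[[t]]$.

Let $\varpi=\mu(0)$, and let $\bF$ be the closure of $\oF(\varpi^{1/p^\infty})$ in $\bC$. An element of $\bF$ is a series in powers $\varpi^r$ with only finitely many negative exponents. The equation $\mu^{(1)}=t\mu+\mu^Q$ shows recursively that $\mu\in\bF[[t]]$. By Hensel's lemma the root $\vt$ of $t+\mu^{Q-1}$ lies in $\bF$. So $F\subset\bF$, and $W$ and $\bG=G(\mu^{(1)})$ lie in $\bF[[t]]$.

\emph{Step 1: we may assume $Y_k\sim Y^{(k)}$ for some $Y\in\bF[[t]]$.} For large $N$, the polynomial point $\iota\nabla(\vt^Nx)$ is integral, and it differs from $\vt^Nx$ by a horizontal point. By Lemma~\ref{L:Dual}, each part of an integral polynomial point has an expansion \eqref{hk} with finitely many terms. Indeed, for $h\in N(O)$ the parts of $x_h$ are the $z^rx_{h'}$ with $0\leq r<\delta$, where $h'$ is the component of $\tau^rh$ at $\fm_0$. Apply \eqref{Yk} to the polynomial point, and apply Proposition~\ref{P:Local} and \eqref{gk} to the horizontal one. We get
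\[
t^NY_k\sim(Y')^{(k)}+\sum_{j\leq k}(\gamma_j\bG)^{(k-j)},\qquad Y'\in\bF[[t]],\quad\gamma_j\in\oF[[t]].
\]

We claim that $t^N\mid\gamma_j$ for large $j$. If not, let $r<N$ be least such that the coefficient $c_j$ of $t^r$ in $\gamma_j$ is nonzero infinitely often. Absorb into $Y'$ the finitely many terms with $t^r\nmid\gamma_j$. Take coefficients of $t^r$, and then $Q^k$th roots. For some $y'\in\bF$ we obtain
\[
\ord\Bigl(y'+\sum_{j\leq k}(c_j\bG(0))^{Q^{-j}}\Bigr)\geq-\mathrm{const}\cdot Q^{-k}.
\]
By Lemma~\ref{L:Greedy}, $\bG(0)=c\varpi^{-mQ}$. So infinitely many negative exponents $-mQ^{1-j}$ occur in $y'$, which is impossible. This proves the claim. By Proposition~\ref{P:Local} we can now subtract an integral horizontal point from $x$ to make $\gamma_j=0$ for large $j$. Step 1 follows.

\emph{Step 2: we may assume $\chi(\vs)^n\vs Y-Y\in\fm[[t]]$ for all $\vs$.} The action $Y\mapsto\chi(\vs)^n\vs Y$ commutes with twisting and fixes each $Y_k$. So the twists of $\chi(\vs)^n\vs Y-Y$ have bounded coefficients, and this series lies in $\bO[[t]]$. Its reduction $c(\vs)\in\oF[[t]]$ is a cocycle. The action on $\bF$ factors through $\chi$, so $c(\vs\vs')=c(\vs'\vs)$. This forces
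\[
c(\vs)=(1-\chi(\vs)^n)\beta\qquad\text{for some }\beta\in\oF((t)).
\]

If $Q-1\nmid n$, then some $1-\chi(\vs)^n$ is a unit. So $\beta\in\oF[[t]]$, and we replace $Y$ by $Y+\beta$.

If $Q-1\mid n$, then taking $\chi(\vs)=1+t$ gives $\ord_t\beta\geq-w$. By Lemma~\ref{L:Greedy}, $\beta=\gamma\beta_*$ with $\gamma\in\oF[[t]]$. For $a\in\F_Q[[t]]^\times$, equation \eqref{Gdef} gives
\[
a^nG([a](x))-G(x)\in(1-a^n)\beta_*+x\F_Q[[t,x]].
\]
So $\gamma\bG$ has the same reduced cocycle as $Y$. We subtract $\Exp\cU(\vt^e\gamma(\vt))$ from $x$, and $\gamma\bG$ from $Y$.

\emph{Step 3: descent.} Let $\xi=W(0)$, so that $\xi^{Q-1}=-\vt$. Choose $y$ separable over $F$ with $y-Y(0)\in\fm$. Let $F'/F$ be a finite Galois extension containing $y$ and $\xi$, and let $\alpha\in F'$ have trace 1. Put $y^*=\xi^{-n}\operatorname{Tr}(\alpha\xi^ny^{Q^r})\in\xi^{-n}F$. Since $\vs\xi/\xi\in\F_Q^\times$ is the constant term of $\chi(\vs)$,
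\[
y^*-y^{Q^r}=\sum_{\vs}\vs(\alpha)\bigl((\vs\xi/\xi)^n\vs y-y\bigr)^{Q^r}.
\]
By Step 2 this lies in $\fm$ for large $r$. Fix such an $r$.

The elements $\Delta_k=Y_k(0)-(y^*)^{Q^{k-r}}$ of $\xi^{-n}F$, for $k\geq r$, are then bounded. By \eqref{Yk}, $\Delta_{k+1}-\Delta_k^Q\in\xi^{-nQ}O$. If some $\Delta_k$ were not in $\xi^{-n}O$, the later ones would be unbounded. So adding multiples of $D_k^n$ to the lifts $g_k$ makes every $\Delta_k$ zero. Then \eqref{Yk} gives $h_k(0)=0$ for $k>r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Lift}]
By Lemma~\ref{L:Dual}, the given point is $x_h(1)$ for some $h\in N(B)$. The polynomial $\nabla x_h$ vanishes at $Z=1$. So $x=\sum_{j\geq0}z^jx_h\in E(B[[Z]])$ has polynomial $\nabla x$. Let $S$ be a finite set of primes of $B$ outside which $a_0$ is a unit and $\iota\nabla$ preserves integrality.

Let $\fP\in S$, with completed local ring $B_\fP\subset O$. Iterating Proposition~\ref{P:Lift} gives, for each $N$, a linear $y_\fP\in E(O[Z])$ with $\nabla(x-y_\fP)=d[\vt^N]\nabla x'''$ for an integral $x'''$. By Lemma~\ref{L:Nabla}, the coefficients of the right side tend to zero uniformly as $N\to\infty$.

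We may take $y_\fP\in E(B_\fP[Z])$. To see this, choose a linear retraction $\pi_0$ of $\oF$ onto the residue field of $\fP$. Put $\pi_j(c)=\pi_0(c^{q^{-j}})^{q^j}$, and extend $\pi_j$ coefficientwise to $F$. Apply $\pi_j$ to the coefficient of $Z^{q^j}$. This operation commutes with $H[[\tau]]$ and with $\bs$. It fixes $x$, preserves integrality, and does not increase absolute values.

By the Chinese remainder theorem and Lemma~\ref{L:Basic}(a), there is now a linear $y\in E(B[Z])$ with $\nabla(x-y)$ as small as we like at every $\fP\in S$. Then $y'=y+\iota\nabla(x-y)$ lies in $E(B[Z])$, and $\nabla y'=\nabla x$. The point $x_h-(1-z)y'$ is horizontal and has the required value.
\end{proof}

\section{Zeta values}\label{S:Zeta}

\begin{theorem}\label{T:Zeta}
Let $\cC_n$ be the set of $b\in H$ for which there is $u\in\Lie E(H_\infty)$ with $\ell(u)=\zeta_\rho(b;n)$ and $\Exp(u)\in E(H)$.
\begin{enumerate}
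\item[(a)] Any such $u$ equals $\bs(\zeta_\rho(b;n))$, and $\Exp(u)\in E(B)$.
\item[(b)] We have $\fc_nB\subseteq\cC_n$. The modules $\cC_n/\fc_nB$ and $\cH_n$ are finite, and $|\cC_n/\fc_nB|=|\cH_n|$.
\end{enumerate}
\end{theorem}

We use Yu's theorem \cite[Thm.~3.3]{Yu97} in the following form. Let $u$ be a logarithm of a $\overline K$-point of an abelian $t$-module over $\overline K$. Then the smallest $d[t]$-stable subspace defined over $\overline K$ that contains $u$ is the tangent space of a sub-$t$-module.

\begin{proof}
Setting $Z=1$ in Theorem~\ref{T:LogAlg} gives $\Exp\bs(\zeta_\rho(b;n))\in E(B)$ for $b\in\fc_nB$. So $\fc_nB\subseteq\cC_n$.

Let $b\in\cC_n$, and choose $a\neq0$ with $ab\in\fc_nB$. The vector $d[a]u-\bs(\zeta_\rho(ab;n))$ lies in $\ker\ell$, and its exponential lies in $E(H)$. Suppose it is nonzero at some place. Yu's theorem, for any nonconstant $t\in A$, gives a nonzero sub-$t$-module with tangent space in $\ker\ell$. A nonzero linear map from $\mathbb G_a$ to it contradicts Lemma~\ref{L:Basic}(c). So $u=\bs(\zeta_\rho(b;n))$, and $\Exp u\in E(B)$ by Lemma~\ref{L:Basic}(b). This proves (a).

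Let $\TT$ be the space of linear series over $H_\infty$ whose coefficients tend to zero. Let $\cE_\infty$ and $\cE_B$ be the groups of horizontal linear points in $\TT^n$ and in $E(B[Z])$. Consider the $A[z]$-linear map
\[
\Psi:\TT\oplus\cE_B\longrightarrow\cE_\infty,\qquad(c,x)\longmapsto\Exp\bs(c)-x,
\]
and let $\cH'$ be its cokernel.

We claim that $\cH'$ is finite. The map $1-\iota\nabla$ is a continuous $\F_q[z]$-linear projection of $\TT^n$ onto $\cE_\infty$. It sends the linear points of $a_0a_1B[Z]^n$ into $\cE_B$. It sends a small ball into $\Exp\bs(\TT)$, because $\Log$ converges near zero. Since $H_\infty/a_0a_1B$ is compact, $\cH'$ is finitely generated over $\F_q[z]$. If $x\in\cE_\infty$ has linear term $\bs(c)Z$, then $x-\Exp(\bs(c)Z)\in z\cE_\infty$. So $\cH'=z\cH'$, and the claim follows.

On each of $\TT$, $\cE_B$ and $\cE_\infty$, the map $1-z$ is injective and its image is the kernel of evaluation at $Z=1$. The images of evaluation are $H_\infty$, $E^\flat(B)$ and $E^\flat(H_\infty)$. For $E^\flat(B)$ this is Theorem~\ref{T:Lift}, and a point $v\in E^\flat(H_\infty)$ is the value of $(1-\iota\nabla)(vZ)$. Put
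\[
U=\{c\in H_\infty:\Exp\bs(c)\in E(B)\}.
\]
The snake lemma gives an exact sequence
\begin{equation}\label{snake}
\ker\Psi\longrightarrow U\longrightarrow\cH'\xrightarrow{\,1-z\,}\cH'\longrightarrow\cH_n\longrightarrow0.
\end{equation}

By M\"obius inversion, each $c\in\TT$ equals $\sum z^j\cZ(b_j)$ with $b_j\to0$ in $H_\infty$. Suppose $\Exp\bs(c)\in\cE_B$. Then $b_0\in\fc_nB$ by Theorem~\ref{T:Local}. Subtracting $\cZ(b_0)$ and repeating, we find that all $b_j$ lie in $\fc_nB$, so almost all are zero. Together with Theorem~\ref{T:LogAlg}, this shows that the image of $\ker\Psi$ in $U$ is $\zeta_\rho(\fc_nB;n)$.

The kernel and cokernel of an endomorphism of a finite $A$-module have the same Fitting ideal. So \eqref{snake} shows that $U/\zeta_\rho(\fc_nB;n)$ is finite, with Fitting ideal $|\cH_n|$. In particular $U\subseteq\zeta_\rho(H;n)$. By (a), the injective map $\zeta_\rho(\,\cdot\,;n)$ then carries $\cC_n$ onto $U$. This proves (b).
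\end{proof}

For a prime $\fP$ of $B$, let $N\fP$ be the generator of sign 1 of its norm in $A$, and put $\zeta_B(n)=\prod_\fP(1-N\fP^{-n})^{-1}$. Let $\operatorname{Reg}_n\subset K_\infty$ be the invertible $A$-module with $\det U=\operatorname{Reg}_n\cdot\det(\fd^{n-1}B)$.

\begin{corollary}\label{C:Class}
We have $\zeta_B(n)\,\fg_n^{[H:K]}=\operatorname{Reg}_n\cdot|\cH_n|$.
\end{corollary}

\begin{proof}
Let $\phi_\fp$ have order $f$. After extending scalars from $K$ to $H$, the operator $T_\fp$ on $H$ is a monomial matrix with one cycle of length $f$ for each $\fP\mid\fp$. Also $T_\fp^f=N\fP^{-n}$. So $\zeta_\rho(\,\cdot\,;n)=\prod(1-T_\fp)^{-1}$ has determinant $\zeta_B(n)$. Now apply Theorem~\ref{T:Zeta}.
\end{proof}

\section{Examples}\label{S:Examples}

\begin{example}\label{E:Green}
Let $\mathcal X$ be an elliptic curve with origin $\infty$ and invariant differential $\lambda$. Then $\fd=A$, and $\fg_n=A$ for $n\leq q$. In the notation of \cite{Green}, the last coordinate there is evaluation at $g_n$. The formulas of \cite[\S\S3, 5, 6]{Green} give
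\[
\Res_\Xi\frac{\delta^{(1)}\lambda}f=1,\qquad\Res_\Xi\frac{g_n\lambda}{f^n}=\frac1{h_1(\Xi)},\qquad C=\frac{\delta^{(1)}(\Xi)^n}{h_1(\Xi)}.
\]
So the class of $g_n$ in $\Omega_H^{\otimes(n-1)}$ is $C\lambda^{n-1}$, and Green's last coordinate is $C\ell$. His theorem is the inclusion $B\subseteq\cC_n$ for $n\leq q-1$, read at one place of $H$.
\end{example}

\begin{example}
Let $A=\F_q[\theta]$ and $\lambda=d\theta$. Then $M=A[t]$, and for $q^k\geq n$
\[
\bs(c):m\longmapsto\Res_{t=\theta}\ \frac{m(t)\,c(t)}{(t-\theta)^n}\prod_{i=1}^{k-1}\Bigl(\frac{t-t^{q^i}}{t-\theta^{q^i}}\Bigr)^n dt .
\]
If $n=q^k-1$, the condition on carries in \eqref{edef} forces $\sum k_j\leq1$. So $\fg_n$ is generated by $\prod_{i=1}^{k-1}(\theta^{q^i}-\theta)$. It has degree $\sum_{i=1}^{k-1}q^i$, while $\Gamma_n$ has degree $(q-1)\sum_{i=1}^{k-1}iq^i$.
\end{example}

\begin{example}
Keep $A=\F_q[\theta]$ and let $q-1$ divide $n$. Then $\zeta(n)/\widetilde\pi^n\in K$, where $\widetilde\pi$ is the Carlitz period. By \cite{AT90}, the period lattice of $E$ has a generator with last coordinate $\widetilde\pi^n$. The torsion of $E(K)$ is $A/\mathfrak w_n$, where $\mathfrak w_n=\prod\fp^w$ over the primes with $\#(A/\fp)-1$ dividing $n$, and $w$ is as in Lemma~\ref{L:Greedy}. By Theorem~\ref{T:Zeta}(a) the periods are horizontal, so $U=\mathfrak w_n^{-1}\widetilde\pi^n$. Hence
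\[
|\cH_n|=\fg_n\mathfrak w_n\,\zeta(n)/\widetilde\pi^n .
\]

For instance, let $q=2$, $n=9$ and $v=\theta^2+\theta$. Then $\fg_9$ is generated by $\Gamma_9=v^7(v+1)^2(v^3+v+1)$, and $\mathfrak w_9$ by $v(v+1)$. The constant term of $(\log x)^{-9}$ gives
\[
\frac{\zeta(9)}{\widetilde\pi^9}=\frac{v^5+v+1}{v^8(v+1)^3(v^3+v+1)}.
\]
So $|\cH_9|=(v^5+v+1)$, and the best constant in the Anderson--Thakur formula for $\zeta(9)$ is $\Gamma_9/(v^5+v+1)$.
\end{example}

\end{document}
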